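\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\GQ}{G_{\Q}}
\newcommand{\Fbar}{\bar F}
\newcommand{\Fh}{\widehat F_2}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Gal{\operatorname{Gal}}
\newcommand\Alt{\operatorname{Alt}}
\newcommand\Sym{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{notation}{Notation and Conventions}

\begin{document}

\title[Non-Galois symmetries of dessins d'enfants]{Belyi-extending maps and non-Galois symmetries of dessins d'enfants}
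\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The absolute Galois group commutes with the action of Belyi-extending maps on dessins d'enfants, and Wood used this to build Galois invariants. We construct non-Galois automorphisms of the profinite fundamental group of $\P^1\setminus\{0,1,\infty\}$ that commute at once with all Belyi-extending maps of solvable monodromy. More generally, they can be made to commute with all Belyi-extending correspondences, of any genus, whose monodromy groups do not involve a given alternating group. We do the same for all Belyi-extending maps with good reduction at a given large prime. For each of these infinite families we obtain dessins that agree on every group-theoretic invariant coming from the family, but are separated by the order of a monodromy group built from one further Belyi-extending map.
\end{abstract}

\maketitle

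\section{Introduction}\label{intro}

Grothendieck \cite{Esquisse} proposed to study $\GQ=\Gal(\bar\Q/\Q)$ through its action on dessins d'enfants. This action comes from an outer action on $\Fh$, the profinite fundamental group of $\P^1\setminus\{0,1,\infty\}$. Following Ellenberg \cite{Ell}, Wood \cite{Wood} showed that $\GQ$ commutes with every Belyi-extending map $\beta$, so that each Galois invariant $I$ yields another invariant $I\circ\beta$. She then found two dessins that agree on a finite list of older invariants and are separated by one of the new ones. We ask how much of the Galois action is captured by commuting with such maps.

We consider two infinite families. The first consists of all Belyi-extending maps whose monodromy groups do not involve a fixed alternating group, together with their analogues of higher genus. It contains every map of solvable monodromy, and so every example in \cite{Wood}. The second consists of all Belyi-extending maps with good reduction at a fixed large prime. For each family, Theorem~\ref{main} gives automorphisms of $\Fh$ that preserve the three inertia classes, commute with the whole family, and yet move a dessin defined over $\Q$. That dessin is itself the dessin of a Belyi-extending map. This map therefore imposes a condition, and gives an invariant, that is new with respect to the entire family (Corollary~\ref{cor}). We do not decide whether a non-Galois automorphism can commute with \emph{all} Belyi-extending maps; see Section~\ref{further}.

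The proof has two parts. In Section~\ref{auts} we show that an automorphism interchanging two covers extends to the group generated by a family of correspondences, provided that the covers have compact stabilizers in that group. In Section~\ref{dessins} we find such covers. Ramification cannot be used to bound their stabilizers, since solvable covers can absorb all of it. We use $p$-adic decomposition groups instead.

Singh \cite{Singh} has recently determined what the orders of Wood's monodromy groups detect on dessins with alternating or symmetric monodromy, and has found passports in which they separate nothing new. His results concern one invariant and one map at a time, whereas ours concern all group-theoretic invariants and a single automorphism serving a whole family. Compatibility with Belyi-extending maps is also the source of the ``new-type'' relations on $\GQ$ in the Grothendieck--Teichm\"uller group \cite{Nakamura}. Some of these are now known to follow from the defining relations of that group \cite{Schneps}. We do not impose the pentagon relation. For descriptions of $\GQ$ that use varieties of higher dimension, see \cite{HMT} and \cite{PT}.

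\section{Review of Background and Notation}\label{back}

\begin{notation}
We put $k=\bar\Q$ and fix an algebraic closure $\Fbar$ of $k(t)$. A \emph{function field} is a subfield $F\subset\Fbar$ that is finitely generated of transcendence degree one over $k$. We write $G_F=\Gal(\Fbar/F)$ and $\Pi=G_{k(t)}$. In the Krull topology on $\Aut(\Fbar/k)$, the $G_F$ are exactly the compact open subgroups. Subgroups of profinite groups, including commutator subgroups and subgroups generated by a set, are taken to be closed. Homomorphisms are continuous.
\end{notation}

\subsection{Dessins and Peripheral Automorphisms}

Let $Y$ be the set of nontrivial places of $\Fbar$ over $k$. The orbits of $G_F$ on $Y$ are the points of the curve of $F$, and the stabilizers are the inertia groups. The group $G_F$ and its subgroups are projective. Recall that a profinite group is projective if and only if its cohomological dimension is at most one \cite[\S7.7]{RZ}.

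The group $\Fh$ is the quotient of $\Pi$ by the inertia groups away from $t=0,1,\infty$. It is generated by loops with $\gamma_0\gamma_1\gamma_\infty=1$. We regard a dessin as a finite $\Fh$-set up to isomorphism, and we allow it to be disconnected. Its monodromy group $M(\Gamma)$ is the image of $\Fh$. Automorphisms of $\Fh$ act on dessins by twisting the action.

\begin{definition}
An automorphism of $\Fh$ is \emph{peripheral} if, for some $\lambda\in\widehat\Z^\times$, it sends each $\gamma_i$ to a conjugate of $\gamma_i^\lambda$. A function on dessins is a \emph{group-theoretic invariant} if it is unchanged by all peripheral automorphisms.
\end{definition}

Since $\GQ$ acts by peripheral automorphisms, these are Galois invariants. They include the valency list, the automorphism group, the monodromy group and the rational Nielsen class.

\subsection{Gauss Valuations}\label{val}

Given a prime $p$, fix a $p$-adic absolute value on $k$, with valuation ring $\OO$ and residue field $\kappa$. A bar on an element or a polynomial denotes reduction. The \emph{Gauss valuation of $z$} is the extension to $k(z)$ with $|\sum a_iz^i|=\max|a_i|$. Let $\V$ be the set of extensions of the absolute value to $\Fbar$ whose residue field is transcendental over $\kappa$. For $\eta\in\V$, let $D_\eta(F)$ be the stabilizer of $\eta$ in $G_F$. We use two standard facts.
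\begin{enumerate}
\item[(V1)] For $u\notin k$, the restriction of $\eta$ to $k(u)$ is the Gauss valuation of $(u-b)/\pi$ for some $b\in k$ and $\pi\in k^\times$. It corresponds to the disc $|U-b|\le|\pi|$.
\item[(V2)] The orbits of $D_\eta(F)$ on the conjugates of $u$ over $F$ correspond to the extensions of $\eta|_F$ to $F(u)$. The size of an orbit is the residue degree, by the stability theorem \cite{Kuhlmann}. If the residue extension is separable, then $D_\eta(F)$ acts on the orbit through the monodromy group of that extension.
\end{enumerate}

\section{Invariants from Belyi-extending Correspondences}\label{statement}

A \emph{Belyi-extending map} is a Belyi map $\beta\in\Q(t)$ that sends $\{0,1,\infty\}$ into itself. It acts on dessins by composition. We also allow a pullback before the composition, as Jagadeesan \cite{Jag} does in a special case.

\begin{definition}
A \emph{Belyi-extending correspondence} $\cc=(C,f,g)$ is a smooth connected projective curve $C$ over $k$ with two nonconstant maps to $\P^1$, such that $g$ is a Belyi map and $f^{-1}\{0,1,\infty\}\subset g^{-1}\{0,1,\infty\}$. The dessin $\cc(\Gamma)$ is obtained by pulling $\Gamma$ back along $f$, normalizing, and composing with $g$.
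\end{definition}

A Belyi-extending map $\beta$ is the case $(\P^1,\mathrm{id},\beta)$. If $\cc$ is defined over $\Q$, then it commutes with $\GQ$, and $I\circ\cc$ is a Galois invariant whenever $I$ is.

\begin{definition}
Fix $r\ge5$. A finite group is \emph{small} if $\Alt_r$ is not a quotient of any of its subgroups. A profinite group is small if its finite quotients are. A correspondence $(C,f,g)$ is small if the monodromy groups of $f$ and $g$ are.

A Belyi-extending map $\beta$ has \emph{good reduction at $p$} if its reduction modulo $p$ has the same degree, and the points of $\beta^{-1}\{0,1,\infty\}$ have distinct reductions and ramification indices prime to $p$.
\end{definition}

Small groups are closed under subgroups, quotients and extensions.

\begin{theorem}\label{main}
Let $r\ge5$ and $d\ge2$, and let $p$ be a sufficiently large prime. There are distinct connected dessins $\Gamma_1,\dots,\Gamma_d$ of genus zero, with $\Gamma_1$ the dessin of a Belyi-extending map $\beta$, that have the following property. Let $\mathcal B$ be either
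\begin{enumerate}
\item[(a)] the family of all small Belyi-extending correspondences, or
\item[(b)] the family of all Belyi-extending maps with good reduction at $p$.
\end{enumerate}
Then for each $j$ there is an automorphism of $\Fh$ that fixes the conjugacy classes of $\gamma_0,\gamma_1,\gamma_\infty$, commutes on dessins with every member of $\mathcal B$, and takes $\Gamma_1$ to $\Gamma_j$.
\end{theorem}

Since $\GQ$ fixes $\Gamma_1$, these automorphisms are not Galois when $j\neq1$.

\begin{example}
Family (a) contains all correspondences with solvable monodromy. For $r\ge6$ it also contains all Hecke correspondences on the modular curve $X(2)=\P^1$, whose monodromy groups are sections of the groups $\mathrm{SL}_2(\Z/N)$. Family (b) contains Belyi's polynomials $(a+b)^{a+b}a^{-a}b^{-b}t^a(1-t)^b$ with $p\nmid ab(a+b)$. These have monodromy $\Sym_{a+b}$ when $a+b$ is prime, so every finite group is involved in family (b).
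\end{example}

\begin{corollary}\label{cor}
In either case, $I(\cc(\Gamma_1))=\dots=I(\cc(\Gamma_d))$ for every group-theoretic invariant $I$ and every composite $\cc$ of members of $\mathcal B$. However, for $\mathfrak b=(\P^1,\beta,\beta)$, the Galois invariant $|M(\mathfrak b(\Gamma))|$ separates $\Gamma_1$ from $\Gamma_2,\dots,\Gamma_d$. Moreover, $\GQ$ has infinite index in the group of peripheral outer automorphisms that commute with all small correspondences defined over $\Q$.
\end{corollary}

Both statements are proved in Section~\ref{end}.

\section{Construction of Automorphisms}\label{auts}

To build automorphisms that respect inertia, we keep track of the conjugating elements.

\begin{definition}
Let $G$ be an open subgroup of $\Aut(\Fbar/k)$ and $M$ a compact normal subgroup of $G$. A \emph{marking of $G$ modulo $M$} is a function $c\colon Y\to G/M$ such that
$$\varphi_c(g)=c(gy)\,g\,c(y)^{-1}\in G/M$$
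is independent of $y$ and continuous in $g$. If $M=1$ we call $c$ a marking of $G$.
\end{definition}

The map $\varphi_c$ is a homomorphism, and on the stabilizer of $y$ it is conjugation by $c(y)$. Conversely, suppose that a homomorphism $\psi\colon G\to G/M$ is conjugation by some $c(y)$ on the stabilizer of $y$, for one $y$ in each orbit. Then $c(gy)=\psi(g)c(y)g^{-1}$ defines a marking with $\varphi_c=\psi$.

\subsection{Lifting over One Curve}

Part (i) below is proved for $\Fh$ in \cite[Proposition I.2]{Schneps}. Part (ii) rests on a character formula for the number of lifts, due to Turaev \cite{Turaev} for closed surfaces and used for dessins in \cite[Theorem C]{Singh}. We derive the form that we need.

\begin{proposition}\label{lift}
Let $K=G_F$ for a function field $F$.
\begin{enumerate}
\item[(i)] If $c$ is a marking of $K$, then $\varphi_c$ is an automorphism of $K$.
\item[(ii)] Let $M$ be normal in $K$ with $[M,K]=M$. Then every marking $c$ modulo $M$ with $\varphi_c$ surjective lifts to a marking of $K$.
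\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be the curve of $F$. For a finite nonempty set $T\subset X$, let $K_T$ be the quotient of $K$ by the inertia outside $T$. It is a finitely generated free profinite group.

(i) Suppose that $\varphi_c(K)$ lies in a proper open subgroup $H$, with curve $X'$. The map $y\mapsto c(y)y$ induces a set-theoretic section $s\colon X\to X'$. Choose distinct $x_1,x_2\in X$ and a point $z\neq s(x_2)$ above $x_2$. Some character $H\to\Z/2$ is ramified exactly at $s(x_1)$ and $z$. Its composite with $\varphi_c$ is ramified exactly at $x_1$, which is impossible. Hence $\varphi_c$ is onto. It induces a surjective, and so bijective, endomorphism of each $K_T$, so it is an automorphism.

(ii) Put $\psi=\varphi_c$. Let $E$ be a finite quotient of $K$, and let $C$ be the image of $M$ in $E$. Consider the homomorphisms $K\to E$ that agree with $\psi$ modulo $C$ and, on the stabilizer of each $y$, are conjugation by an element that agrees with $c(y)$ modulo $C$. If $E$ is a quotient of $K_T$, they all factor through $K_T$, so there are finitely many. By compactness it suffices to show that there is one.

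Take standard generators of $K_T$ with $\prod_{i\le g}[\alpha_i,\beta_i]\prod_{j\in T}\delta_j=1$, where $\delta_j$ generates the inertia at a place $y_j$. Let $a_i,b_i,n_j\in E$ agree with $\psi(\alpha_i),\psi(\beta_i),c(y_j)$ modulo $C$, and put $e_j=n_j\delta_jn_j^{-1}$. For independent uniform $u_i,v_i,w_j\in C$, we must show that
$$W=\prod_i[u_ia_i,v_ib_i]\prod_jw_je_jw_j^{-1}\in C$$
is trivial with positive probability. This probability is $|C|^{-1}\sum_\chi\chi(1)\,\mathbb E\chi(W)$, summed over the irreducible characters of $C$.

Let $\varepsilon_\chi\in\C[C]$ be the central idempotent of $\chi$. An element of $\C[E]$ that commutes with $C$ and is supported on a coset $eC$ kills $\varepsilon_\chi$ unless $e$ fixes $\chi$. The mean of $we_jw^{-1}$ is such an element for $e=e_j$, and the mean of $[ua,vb]$ is one for $e=[a,b]$. Averaging $[ua,vb]$ over $u$ alone gives a left factor of this kind for $e=aba^{-1}$. Averaging over $v$ alone gives a right factor for $e=ba^{-1}b^{-1}$. So $\chi$ contributes only if it is fixed by all the $a_i,b_i,e_j$. Since $\psi$ is onto, it is then fixed by $E$.

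For such a $\chi$ there are a finite central extension $\tilde E$ of $E/C$ by a group of roots of unity, and a representation $P$ of $E^*=E\times_{E/C}\tilde E$ that affords $\chi$ on $C$ and in which the roots of unity act as scalars \cite[Chapter 11]{Isaacs}. Choose lifts $a_i^*,b_i^*,e_j^*\in E^*$. Let the root of unity $\zeta$ be the image of $\prod[a_i^*,b_i^*]\prod e_j^*$ in $\tilde E$. By Schur orthogonality, the mean of $P(we_j^*w^{-1})$ is the scalar $\operatorname{tr}P(e_j^*)/\chi(1)$, and the mean of $P([ua_i^*,vb_i^*])$ is $\chi(1)^{-2}$. Hence
\begin{equation}\label{count}
\chi(1)\,\mathbb E\chi(W)=\zeta^{-1}\chi(1)^{2-2g-|T|}\prod_j\operatorname{tr}P(e_j^*).
\end{equation}

Since $K_T$ is free, the quotient map $K_T\to E/C$ lifts to $s\colon K_T\to\tilde E$. The image of $M=[M,K]$ under $s$ is central, hence trivial. So $s\circ\psi$ is defined, and it factors through $K_T$. Use it to choose the lifts $a_i^*,b_i^*,e_j^*$. Then $\zeta=1$, and $e_j^*$ is conjugate in $E^*$ to $(\delta_j,s(\delta_j))$. Thus \eqref{count} has the same value as for the trivial marking. For the trivial marking the probability is positive, because the quotient map $K\to E$ is a solution.
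\end{proof}

\subsection{Perfect Normal Subgroups}

For discrete groups, related formulas for intersections of normal subgroups are obtained by homotopy theory in \cite{EM}.

\begin{proposition}\label{perfect}
Let $A_1,\dots,A_m,B$ be perfect normal subgroups of a projective profinite group $R$, and let $I=\bigcap A_i$. Then $IB=\bigcap A_iB$ and $[I,R]=I$.
\end{proposition}

\begin{proof}
For a finite $R/B$-module $V$ we have $H^1(B,V)=0$, so $H^2(R/B,V)$ injects into $H^2(R,V)=0$. Thus the quotient of a projective group by a perfect normal subgroup is projective.

We claim that $R\to R/B$ has a homomorphic section $s$ with $s(A_iB/B)\subset A_i$ for all $i$. This implies the first assertion. By Zorn's lemma and compactness, there is a minimal subgroup $L\subset R$ with $LB=R$ and $(L\cap A_i)B=A_iB$ for all $i$. We must show that $L\cap B=1$. Otherwise $L$ has a quotient $E$ that is an extension of $R/B$ by a finite minimal normal subgroup $V$. Let $E_i$ be the image of $L\cap A_i$. If $V\not\subset E_i$, then $E_i\cap V=1$, so $E_i$ is perfect and centralizes $V$. The product $E'$ of these $E_i$ is also perfect and centralizes $V$. If $V\subset E'$, then $V$ is abelian and $E'/V$ is projective, so $E'\cong V\times E'/V$ is not perfect. Hence $E'\cap V=1$. Since $E/VE'$ is projective, $V$ has a complement in $E$ that contains $E'$. The intersection of this complement with each $E_i$ maps onto $A_iB/B$. Its preimage in $L$ contradicts minimality, and the claim follows.

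We prove the second assertion by induction on $m$, the case $m=1$ being clear. Put $J=\bigcap_{i<m}A_i$ and apply the claim with $B=A_m$, viewing $s$ as an endomorphism of $R$. Then $s(J)\subset J$. Modulo $[I,R]$, the subgroup $[J,B]\subset I$ is central. So for $g\in J$ the map $b\mapsto[g,b]$ is a homomorphism from $B$ to an abelian group, and is trivial. Thus $B$ centralizes $J/[I,R]$. The map $g\mapsto gs(g)^{-1}$ is a homomorphism $J/[I,R]\to I/[I,R]$, and it is invariant under conjugation by both $s(R)$ and $B$. Since $J=[J,R]$, it is trivial. It is also the identity on $I/[I,R]$, so $I=[I,R]$.
\end{proof}

\subsection{Extending to a Group of Correspondences}\label{glue}

Let $\G$ be a subgroup of $\Aut(\Fbar/k)$ containing $\Pi$, and let $R\subset\Pi$ be normal in $\G$. The next notion is a variant of Wielandt's one-headed perfect subgroups \cite{Wielandt}.

\begin{definition}
An \emph{atom} is a normal subgroup $A$ of $R$ that has a largest proper $R$-normal subgroup $A^-$, with $A/A^-$ nonabelian. We write $Z_A$ for the centralizer in $R$ of the finite group $A/A^-$.
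\end{definition}

Atoms are perfect. If $W$ is normal in $R$ and $W\not\subset Z_A$, then $A=[W,A]\subset W$. Hence
\begin{equation}\label{atom}
\text{a normal subgroup of $R$ contains $A$ or lies in $Z_A$, and not both.}
\end{equation}
In particular $Z_A$ determines $A$. Every nonabelian minimal normal subgroup $S$ of a finite quotient of $R$ is the image of an atom: take a normal subgroup of $R$ that is minimal among those with image $S$.

\begin{proposition}\label{extend}
Let $A_1,\dots,A_d$ be atoms, no two conjugate in $\G$. Suppose that they have the same normalizer $K$ in $\G$, and that $K$ is an open subgroup of $\Pi$ of infinite index in $\G$. Let $\Omega$ be the set of their $\G$-conjugates, and suppose that no member of $\Omega$ contains another. Let $N$ be the group generated by $\Omega$.

Let $c_0$ be an $N$-valued marking of $K$ whose automorphism $\psi_0$ permutes $A_1,\dots,A_d$. Then there is an $N$-valued marking $c$ of $\G$ such that $\varphi_c\equiv\psi_0$ on $K$ modulo each $Z_{A_j}$.
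\end{proposition}

\begin{proof}
By \eqref{atom}, $A'\subset Z_A$ for distinct $A,A'\in\Omega$. Also, an open normal subgroup of $R$ lies in only finitely many $Z_A$, so it contains all but finitely many members of $\Omega$. An automorphism $\theta$ of $R$ that preserves $N$ permutes $\Omega$. Indeed, for $A\in\Omega$, \eqref{atom} gives $\theta A\subset A'$ and $\theta^{-1}A'\subset A''$ for some $A',A''\in\Omega$. Then $A=A''$ and $\theta A=A'$.

\emph{A filtration.} For a finite set $\Sigma\subset\Omega$, let $B_\Sigma$ be generated by the members of $\Omega\setminus\Sigma$. For nonempty $\Sigma$, let $I_\Sigma$ be the intersection of its members and let $K_\Sigma$ be its stabilizer in $\G$. The group $K_\Sigma$ is compact and open, and contains $R$. Put
$$N_m=\bigcap_{|\Sigma|=m-1}B_\Sigma .$$
These groups are normal in $\G$. Since $\Omega$ is infinite they decrease from $N_1=N$, and their intersection is trivial.

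Let $|\Sigma|=m$ and $M_\Sigma=I_\Sigma B_\Sigma$. By Proposition~\ref{perfect}, $[M_\Sigma,R]=M_\Sigma$ and $M_\Sigma=\bigcap_{A\in\Sigma}B_{\Sigma\setminus\{A\}}\supset N_m$. The group $I_\Sigma$ lies in $N_m$, and in $B_{\Sigma'}$ for every other $\Sigma'$ of size $m$. Therefore
\begin{equation}\label{product}
N_m/N_{m+1}\ \cong\ \prod_{|\Sigma|=m}M_\Sigma/B_\Sigma .
\end{equation}

\emph{The inductive step.} We construct compatible markings $c_m\colon Y\to N/N_m$ of $\G$ whose homomorphisms $\varphi_m$ map $N$ onto $N/N_m$. We start with the trivial marking $c_1$. Given $c_m$, choose one $\Sigma$ in each $\G$-orbit of sets of size $m$, and an $N$-valued marking $\tilde c$ of $K_\Sigma$ that lifts $c_m$ modulo $M_\Sigma$. For $m=1$ we choose the sets $\{A_j\}$ and the marking $c_0$. For $m\ge2$ we use Proposition~\ref{lift}(ii). Let $\psi$ be the automorphism of $K_\Sigma$ given by $\tilde c$.

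For each $\Sigma'$ in the orbit of $\Sigma$, choose $h_{\Sigma'}\in\G$ carrying $\Sigma$ to $\Sigma'$, and a lift $\tilde h_{\Sigma'}\in\G$ of $\varphi_m(h_{\Sigma'})$. We take $h_\Sigma=\tilde h_\Sigma=1$, and $\tilde h_{\Sigma'}=h_{\Sigma'}$ when $m=1$. The element $\tilde h_{\Sigma'}\,\tilde c(h_{\Sigma'}^{-1}y)\,h_{\Sigma'}^{-1}$ of $N$ is congruent to $c_m(y)$ modulo $M_{\Sigma'}$. By \eqref{product}, there is a unique lift $c_{m+1}(y)\in N/N_{m+1}$ of $c_m(y)$ that is congruent to this element modulo $B_{\Sigma'}$ for every $\Sigma'$ of size $m$. For $g\in\G$ we get
\begin{equation}\label{coset}
c_{m+1}(gy)\,g\,c_{m+1}(y)^{-1}B_{\Sigma'}
=\tilde h_{g\Sigma'}\,\psi\bigl(h_{g\Sigma'}^{-1}\,g\,h_{\Sigma'}\bigr)\,\tilde h_{\Sigma'}^{-1}B_{\Sigma'} .
\end{equation}
The right side is independent of $y$ and continuous in $g$. So $c_{m+1}$ is a marking.

\emph{Surjectivity.} By \eqref{coset}, $\varphi_{m+1}$ agrees on $R$ modulo $B_{\Sigma'}$ with
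$$\theta_{\Sigma'}\colon g\mapsto\tilde h_{\Sigma'}\,\psi(h_{\Sigma'}^{-1}gh_{\Sigma'})\,\tilde h_{\Sigma'}^{-1}.$$
This is an automorphism of $R$ that preserves $N$, so it permutes $\Omega$. By our hypotheses, $\pi(hA_jh^{-1})=h\psi_0^{-1}(A_j)h^{-1}$ defines a permutation $\pi$ of $\Omega$. We claim that $\theta_{\Sigma'}(\pi A)=A$ for all $A\in\Sigma'$. For $m=1$ this is immediate, and it shows that $\varphi_2(\pi A)\not\subset Z_A/N_2$. For $m\ge2$ we have $M_{\Sigma'}\subset Z_A$, so $\theta_{\Sigma'}\equiv\varphi_2$ modulo $Z_A$. Thus $\theta_{\Sigma'}(\pi A)$ is a member of $\Omega$ not contained in $Z_A$, and it must be $A$.

It follows that $\theta_{\Sigma'}(I_{\pi\Sigma'})=I_{\Sigma'}$, and that $\theta_{\Sigma''}(I_{\pi\Sigma'})\subset B_{\Sigma''}$ for every other $\Sigma''$ of size $m$. So $\varphi_{m+1}(I_{\pi\Sigma'})$ is exactly the factor of \eqref{product} indexed by $\Sigma'$. Hence $\varphi_{m+1}(N)$ contains $N_m/N_{m+1}$, and it equals $N/N_{m+1}$.

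The limit $c$ of the $c_m$ is a marking of $\G$. By \eqref{coset} for $m=1$, we have $\varphi_c\equiv\psi_0$ on $K$ modulo $B_{\{A_j\}}\subset Z_{A_j}$.
\end{proof}

\section{Construction of the Dessins}\label{dessins}

\subsection{Polynomials with Clustered Critical Values}

Choose integers $m_1<m_2<m_3$ with $m_1\ge\max(r,d+1)$, and a prime $n\ge m_1+m_2+m_3+3$. For $s=(s_1,\dots,s_{n-1})$ put
$$P_s(U)=n\int_0^U\prod_l(W-s_l)\,dW .$$
Choose a tuple $b$ of integers in which $b_1,b_2,b_3$ occur $m_1-1,m_2-1,m_3-1$ times, and further integers $b_4,b_5,\dots$ occur once each. There are at least five of the latter. We require the values $P_b(b_i)$ to be distinct and nonzero. For $i\le3$, also choose $m_i-1$ integers $z_{il}$ at which $Q_i(Z)=\int_0^Z\prod_l(W-z_{il})\,dW$ takes distinct values. Generic choices work, since the integral of a nonzero real polynomial over an interval with no interior root is nonzero.

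Let $p>n$ be any prime modulo which these conditions still hold. This is the meaning of ``sufficiently large'' in Theorem~\ref{main}. Let $P_1\in\Z_{(p)}[U]$ be the polynomial $P_s$ whose critical points are the $b_i+pz_{il}$ for $i\le3$, and $b_4,b_5,\dots$. For $i\le3$, the polynomial $p^{-m_i}(P_1(b_i+pZ)-P_1(b_i))$ reduces to a nonzero multiple of $\bar Q_i$. So $P_1$ has $n-1$ distinct nonzero rational critical values. They form three \emph{clusters} in different residue classes, together with at least five \emph{isolated} values that are alone in their residue classes. Any two values in the $i$th cluster are at distance $\epsilon_i=|p|^{m_i}$. Let $a_i$ be one of them.

For $x\in\Fbar\setminus k$, let $\xi_0(x)$ be the Gauss valuation of $x$, and let $\xi_i(x)$ be that of $(x-a_i)/p^{m_i}$. Put $m_0=n$.

\begin{proposition}\label{polys}
There are monic polynomials $P_2,\dots,P_d\in\OO[U]$ with the same reduction and the same critical values as $P_1$, such that $P_1,\dots,P_d$ are pairwise non-isomorphic as covers. Let $q_j\colon G_{k(x)}\to\Sym_n$ be the action on the roots of $P_j(U)=x$. Then $q_j$ is onto. For $\eta\in\V$, the commutator subgroup of $q_j(D_\eta(k(x)))$ is isomorphic to $\Alt_{m_i}$ if $\eta$ extends $\xi_i(x)$ for some $i\in\{0,1,2,3\}$, and is trivial otherwise.
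\end{proposition}

\begin{proof}
Over $\kappa$, a polynomial of degree less than $p$ with only one finite critical value has only one finite critical point. So the forms $\Phi_l(s)=P_s(s_l)$ have no common zero over $\kappa$ except $s=0$. Hence $\Phi$ is a finite endomorphism of affine $(n-1)$-space over $\Z_{(p)}$, and it is flat because both sides are regular. Consider its fiber, over $\OO$, above the tuple of critical values of $P_1$.

A first-order variation of $s$ changes $P_s$ by a polynomial $\dot P$ of degree less than $n$ with $\dot P(0)=0$, and it changes $\Phi_l$ by $\dot P(s_l)$. At a $k$-point of the fiber the $s_l$ are distinct and nonzero, so the generic fiber is reduced. At the $\kappa$-point $\bar b$, any variation of the first cluster with sum zero has $\dot P=0$. So the special fiber has length at least $m_1-1\ge d$ there. Since $\OO$ is henselian, $\bar b$ has at least $d$ lifts. These give distinct polynomials $P_1,\dots,P_d$.

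Suppose that $P_{j'}(U)=P_j(\zeta U+w)$. Then $\zeta^n=1$ and $P_j(w)=0$. The reduction of $\zeta U+w$ fixes $\bar b_1$ and $\bar b_2$, so it is the identity. As $p\neq n$ and $0$ is a simple root of $\bar P_1$, we get $\zeta=1$ and $w=0$. Thus the covers are non-isomorphic.

Now let $u$ be a root of $P_j(U)=x$, and let $|U-w|\le|\pi|$ be the disc attached to $\eta|_{k(u)}$ by (V1). Write $P_j(w+\pi Z)=P_j(w)+\lambda T(Z)$ with $T\in\OO[Z]$ and $\bar T\neq0$. Then $\eta|_{k(x)}$ is the Gauss valuation of $(x-P_j(w))/\lambda$. The residue extension is given by $\bar T$, and is tame. The critical points of $\bar T$ are the reductions of those critical points of $P_j$ that lie in the disc. So $\bar T$ has cyclic monodromy, unless the disc is the smallest one containing some pair of critical points of $P_j$.

If the pair lies in different residue classes, the disc is the unit disc and $\eta$ extends $\xi_0(x)$. The monodromy group is that of $\bar P_1$. It is transitive of prime degree and contains a transposition, so it is $\Sym_n$.

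Next consider the smallest disc containing all the critical points congruent to $b_i$, where $1\le i\le3$. Here $\bar T$ has degree $m_i$ and at least two finite critical points, hence at least two finite critical values. Therefore $|\lambda|=\epsilon_i$, so $\eta$ extends $\xi_i(x)$, and $\bar T$ has $m_i-1$ distinct finite critical values. Its monodromy group is transitive and generated by transpositions, so it is $\Sym_{m_i}$. It also follows that no smaller disc contains two of these critical points.

By (V2), if $\eta$ extends $\xi_i(x)$ then $D_\eta(k(x))$ acts through $\Sym_{m_i}$ on exactly one orbit of roots. In all other cases its action on an orbit is cyclic. This proves the proposition.
\end{proof}

\subsection{The Dessins $\Gamma_j$}

We send the critical values to $\{0,\infty\}$ by a map from Belyi's second proof of his theorem \cite{Belyi}. Choose a prime $e\ge n$ and distinct $\lambda_0,\dots,\lambda_{e-1}\in\Z_{(p)}$ that include $P_1(0)$, $P_1(1)$ and the critical values of $P_1$. Let $\lambda_e=\ell/p$, where $\ell$ is a large integer prime to $p$. Let $w_0,\dots,w_e$ be integers with no common factor, proportional to $1/\prod_{l'\neq l}(\lambda_l-\lambda_{l'})$. Put
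$$\beta_0(X)=\prod_l(X-\lambda_l)^{w_l},\qquad \nu=\deg\beta_0 .$$
Then $\beta_0'/\beta_0$ is a constant multiple of $1/\prod(X-\lambda_l)$. So $\beta_0$ is a Belyi map, and its only ramified point above $1$ is $\infty$, with index $e$. Fix $x\in\Fbar$ with $\beta_0(x)=t$, and write $\Pi_x=G_{k(x)}$. For large $\ell$ we have
\begin{equation}\label{large}
\nu\ge e+3,\qquad\text{and}\qquad |t|\neq1\text{ at }\xi_0(x),\dots,\xi_3(x).
\end{equation}
The first holds because $|w_0/w_e|\to\infty$ in the real absolute value. For the second, $\log|t|=\sum w_lh_l$, where the numbers $h_l=\log|x-\lambda_l|$ do not depend on $\ell$, and $h_l\le0<h_e$ for $l<e$. The sum vanishes only if the real polynomial of degree less than $e$ with values $h_l$ at $\lambda_l$ for $l<e$ takes the value $h_e$ at $\lambda_e$. This excludes finitely many $\ell$.

Let $\Gamma_j$ be the dessin of $\beta_0\circ P_j$. The map $\beta=\beta_0\circ P_1$ is Belyi-extending.

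\begin{proposition}\label{indep}
The monodromy group of $\beta_0$ contains $\Alt_\nu$. The monodromy group of $\Gamma_1\sqcup\dots\sqcup\Gamma_d$, as a subgroup of $\Sym_n^d\wr\Sym_\nu$, contains $\Alt_n^{d\nu}$.
\end{proposition}

\begin{proof}
The loop $\gamma_1$ acts on the conjugates of $x$ as an $e$-cycle. Since $e$ is prime, it fixes each block of any block system whose blocks are not points. The quotient cover is then branched only over $0$ and $\infty$, so its degree divides every $w_l$ and equals $1$. Thus the group is primitive, and it contains $\Alt_\nu$ by Jordan's theorem \cite[Theorem 3.3E]{DM}.

Let $H\subset\Sym_n^{d\nu}$ be the part of the second monodromy group that fixes the conjugates $x_i$ of $x$. The element $\gamma_1^e$ gives an element of $H$. It is an $n$-cycle in the coordinates $(j,x_i)$ with $x_i$ moved by $\gamma_1$, and is trivial in the others. So each projection of $H$ is a nontrivial normal subgroup of $\Sym_n$, and $[H,H]$ is a subdirect product of copies of $\Alt_n$. It is the full product unless two coordinates are linked by an isomorphism. If $x_i\neq x_{i'}$, some conjugate of $\gamma_1^e$ is nontrivial at $(j,x_i)$ and trivial at $(j',x_{i'})$. Its commutators with $H$ show that these coordinates are not linked. A link between $(j,x)$ and $(j',x)$ would be $\Pi_x$-equivariant. Since $\Aut(\Alt_n)=\Sym_n$, it would make $q_j$ and $q_{j'}$ conjugate, so $j=j'$.
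\end{proof}

\subsection{The Group Generated by the Family}\label{group}

In case (a) of Theorem~\ref{main}, put $\Xi=\V$. In case (b), let $\Xi$ consist of the $\eta\in\V$ that do not extend the Gauss valuation of $t$. By \eqref{large}, $\Xi$ contains every extension of every $\xi_i(x)$.

For a profinite group $D$, let $D^\circ$ be the smallest normal subgroup with small quotient. It has no nontrivial small quotient. Hence $H^\circ=D^\circ$ for any open subgroup $H$ on whose cosets $D$ acts through a small group. Define
$$R=\bigl\langle D_\eta(k(t))^\circ:\eta\in\Xi\bigr\rangle,\qquad
\G=\{g\in\Aut(\Fbar/k): g\Xi=\Xi,\ gRg^{-1}=R\}.$$
The group $\G$ contains $\Pi$. It also contains the extensions of $t\mapsto t+1$, so $\Pi$ has infinite index in it.

\begin{proposition}\label{commute}
If $c$ is an $R$-valued marking of $\G$, then $\varphi_c$ induces an automorphism of $\Fh$ that fixes the classes of $\gamma_0,\gamma_1,\gamma_\infty$ and commutes on dessins with every member of $\mathcal B$.
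\end{proposition}

\begin{proof}
Let $\cc=(C,f,g)\in\mathcal B$. Embed $k(C)$ in $\Fbar$ so that $f=t$, and choose $h\in\Aut(\Fbar/k)$ with $h(t)=g$. We claim that $h\Xi=\Xi$, and that for $\eta\in\Xi$ both $D_\eta(k(t))$ and $D_\eta(k(g))$ act on the cosets of $D_\eta(k(C))$ through small groups. In case (a) this is clear.

In case (b) we have $k(C)=k(t)$. By good reduction, $t$ has transcendental residue if and only if $g$ does, so $h\Xi=\Xi$. Let $\eta\in\Xi$. After inverting $t$ or $g$ if necessary, both have residues in $\kappa$. Then $\eta|_{k(t)}$ corresponds to a disc inside one residue class. By the Riemann--Hurwitz formula, $\bar g$ is ramified only above $0,1,\infty$. So for some $a$ in that class we have $g-g(a)=(t-a)^iv(t)$, where $p\nmid i$ and $v$ has no zero or pole in the class. The residue extension of $k(t)/k(g)$ at $\eta$ is then given by $Z\mapsto Z^i$ if the disc contains $a$, and is trivial otherwise. The claim follows from (V2).

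The claim shows that $R\subset G_{k(C)}$ and $hRh^{-1}=R$, so $h\in\G$. By Proposition~\ref{lift}(i), $\varphi_c$ restricts to automorphisms of $\Pi$, $G_{k(C)}$ and $G_{k(g)}=h\Pi h^{-1}$. On $\Pi$ it sends each inertia element to a conjugate, so it descends to $\Fh$ as stated. The operation $\cc$ consists of restricting a $\Pi$-set to $G_{k(C)}$, inducing it to $h\Pi h^{-1}$, and transporting it to $\Pi$ by $h$. Twisting by $\varphi_c$ commutes with the first two steps. It commutes with the third up to isomorphism, because $\varphi_c(h)\in hR$.
\end{proof}

Put $K=R\,\Pi_x$ and $R_x=R\cap\Pi_x$. By Proposition~\ref{indep}, the normal subgroup $R$ of $\Pi$ acts on the conjugates of $x$ either trivially or through a group containing $\Alt_\nu$. So $x$ has $\mu\in\{1,\nu\}$ conjugates under $K$, and $R$ is transitive on them. Inducing the $q_j$ to $K$ gives
$$\rho_j\colon K\to\Sym_n\wr\Sym_\mu,\qquad \rho=(\rho_j)\colon K\to\Sym_n^d\wr\Sym_\mu .$$
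The group $\rho(K)$ contains $S_1\times\dots\times S_d$, where $S_j=\Alt_n^\mu$.

For $\eta\in\Xi$, the stabilizer $R_{x,\eta}$ of $\eta$ in $R_x$ is normal in $D_\eta(k(x))$, with small quotient. The groups $\Alt_{m_i}$ are simple and not small. So Proposition~\ref{polys} gives, for $\eta\in\Xi$,
\begin{equation}\label{label}
[q_j(R_{x,\eta}),q_j(R_{x,\eta})]\cong\Alt_{m_i}\quad\Longleftrightarrow\quad\eta\text{ extends }\xi_i(x).
\end{equation}
In particular $\rho(R)$ does not centralize $S_j$, so it contains $S_j$, necessarily as a minimal normal subgroup. Let $A_j$ be the atom of $R$ with $\rho(A_j)=S_j$. Then $Z_{A_j}=R\cap\ker\rho_j$, so $K$ normalizes $A_j$.

\subsection{Rigidity}

\begin{proposition}\label{rigid}
If $g\in\G$ and $gA_jg^{-1}=A_{j'}$, then $g\in K$ and $j=j'$.
\end{proposition}

\begin{proof}
The element $g$ induces an isomorphism $S_j\to S_{j'}$. After multiplying $g$ by an element of $R$, we may assume that it matches the simple factors belonging to $x$. The stabilizer in $R$ of either factor is $R_x$, which acts on them through $q_j$ and $q_{j'}$. So $g$ normalizes $R_x$, and carries $q_j|_{R_x}$ to a conjugate of $q_{j'}|_{R_x}$.

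Put $x'=gx$. It suffices to prove that $x'=x$. We can number the roots $u_a$ of $P_{j'}(U)=x$ and the roots $u'_a$ of $P_j(U)=x'$ so that $R_x$ permutes both lists in the same way. By \eqref{label}, for all $\eta\in\V$ and $0\le i\le3$,
\begin{equation}\label{same}
\eta\text{ extends }\xi_i(x)\quad\Longleftrightarrow\quad\eta\text{ extends }\xi_i(x').
\end{equation}

\emph{The relation between $x$ and $x'$ reduces to the diagonal.} Let $H(X,X')$ be an irreducible polynomial over $k$ with $H(x,x')=0$, scaled so that it has coefficients in $\OO$ and $\bar H\neq0$. Let its degrees in $X$ and $X'$ be $l$ and $l'$. Fix $i\in\{1,2,3\}$ and expand
$$H=\sum h_{ab}(X-a_i)^a(X'-a_i)^b .$$
For $\epsilon\in\{1,\epsilon_i\}$, call $(a,b)$ \emph{dominant} if it maximizes $|h_{ab}|\epsilon^{a+b}$. Give $k(x)$ the valuation $\xi_0(x)$ or $\xi_i(x)$ accordingly. By \eqref{same}, every root $X'$ of $H(x,X')$ has $|X'-a_i|=\epsilon$. By the Newton polygon, there are dominant pairs with $b=0$ and with $b=l'$. By symmetry, there are dominant pairs with $a=0$ and with $a=l$.

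Let $v$ be the least value of $a+b$ on the pairs dominant for $\epsilon=1$. This is the multiplicity of $\bar H$ at $(\bar a_i,\bar a_i)$, and $v\le\min(l,l')$. Since all $|h_{ab}|\le1$, a pair dominant for $\epsilon_i$ has $a+b\le v$. So $\max(l,l')\le v$, and $l=l'=v$. Now $\bar H(X,X)$ has degree at most $2l$ and three zeros of order at least $l$, so it vanishes. Dividing $\bar H$ by $X-X'$ lowers both degrees and all three multiplicities by one. By induction, $\bar H$ is a constant multiple of $(X-X')^l$.

\emph{A square root.} Let $\Delta$ be the monic polynomial whose roots are the $n-1$ critical values of $P_1$. Put
$$\omega=\prod_{a<b}\frac{u'_a-u'_b}{u_a-u_b},\qquad\text{so that}\qquad \omega^2=\frac{\Delta(x')}{\Delta(x)} .$$
Let $\eta$ extend $\xi_0(x)$. Then $\bar x'=\bar x$, so the residues of the $u_a$ and of the $u'_a$ both list the $n$ distinct roots of $\bar P_1(U)=\bar x$. The permutation comparing the two lists commutes with $q_{j'}(R_{x,\eta})\supset\Alt_n$, and is therefore trivial. So $\bar\omega=1$ at every such $\eta$.

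\emph{Counting zeros.} Suppose that $x'\neq x$. Let $C$ be the curve of $k(x,x',\omega)$. Since $l=l'$, the functions $x$ and $x'$ have the same degree $\delta$ on $C$. Let $a$ be an isolated critical value, and let $S$ be the set of points of $C$ at which the value of $x$ reduces to $\bar a$. By the form of $\bar H$, the value of $x'$ also reduces to $\bar a$ on $S$. Since $\bar a$ is a simple root of $\bar\Delta$, the identity $\Delta(x')-\Delta(x)=\Delta(x)(\omega-1)(\omega+1)$ gives, at each point of $S$,
$$\operatorname{ord}(x'-x)=\operatorname{ord}(x-a)+\operatorname{ord}(\omega-1)+\operatorname{ord}(\omega+1).$$
We sum over $S$. The first term contributes $\delta$. The second contributes at least $-\delta/2$, because $\operatorname{ord}(\omega-1)\ge\min(0,\operatorname{ord}\omega)\ge-\frac12\operatorname{ord}(x-a)$. The norm of $\omega+1$ to $k(x)$ reduces at $\xi_0(x)$ to the nonzero constant $2^\delta$. So it has equally many zeros and poles in the residue class of $a$, and the third term contributes $0$.

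There are at least five isolated critical values, so $x'-x$ has at least $5\delta/2$ zeros. It has at most $2\delta$ poles, which is a contradiction.
\end{proof}

\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{cor}}\label{end}

Let $\Omega$ be the set of $\G$-conjugates of the $A_j$, and let $N$ be the group they generate. For $A\in\Omega$, the group $R/Z_A$ has $\Alt_n$ as a composition factor exactly $\mu$ times, since $\nu\neq n$. All of these factors occur in the image of $A$. If $A\subsetneq A'$ with $A'\in\Omega$, then both $A$ and $A'\cap Z_A$ lie in $A'^-$, and $A'/A'^-$ supplies $\mu$ more factors. So no member of $\Omega$ contains another. Together with Proposition~\ref{rigid}, this verifies the hypotheses of Proposition~\ref{extend} on the atoms. It remains to construct $c_0$.

Let $\tilde S$ be a Schur double cover of $\Sym_n$, and let $\tilde A$ be the preimage of $\Alt_n$. As $n\ge8$, the group $\tilde A$ is perfect with trivial Schur multiplier. Lifts of disjoint transpositions anticommute, so the lifts of all transpositions form one conjugacy class of $\tilde S$. Each is odd and centralizes itself, so they are all conjugate under $\tilde A$.

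Take standard generators $\delta_1\cdots\delta_{n-1}\delta_\infty=1$ for the fundamental group of the $x$-line minus the critical values and $\infty$. Number the roots so that $q_j(\delta_\infty)$ is the same $n$-cycle for all $j$. Lift $q_j$ to $\tilde q_j\colon\Pi_x\to\tilde S$ by choosing lifts on the free generators $\delta_2,\dots,\delta_{n-1},\delta_\infty$, with the same choice on $\delta_\infty$ for all $j$. The $\tilde q_j$ agree modulo $\tilde A$, and their values on any inertia element are conjugate under $\tilde A$. Inducing to $K$ gives a lift $\tilde\rho\colon K\to\tilde S^d\wr\Sym_\mu$ of $\rho$.

Put $T=\tilde A^{d\mu}$. We claim that $\tilde\rho(N)=T$. Since $A_j$ is perfect, $\tilde\rho(A_j)$ is the $j$th factor $\tilde A^\mu$. If $A\in\Omega$ and $\tilde\rho(A)\neq1$, then $A/A^-$ is a chief factor of $\tilde\rho(R)$. By the Jordan--H\"older theorem it is $R$-isomorphic to some $S_j$. Then $Z_A=Z_{A_j}$ and $A=A_j$, which proves the claim. Let $M=N\cap\ker\tilde\rho$. The perfect group $N/[M,N]$ is a central extension of $T$, which is perfect with trivial multiplier. So $M=[M,N]$.

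Let $\tau\in\Sym_d$ act on $\tilde S^d\wr\Sym_\mu$ by permuting the $d$ factors. Then $\tau\tilde\rho\equiv\tilde\rho$ modulo $T$. The group $K/M$ is the fiber product of $K/N$ and $\tilde\rho(K)$ over $\tilde\rho(K)/T$. Hence
$$g\mapsto(gN,\ \tau\tilde\rho(g))$$
is a surjective homomorphism $K\to K/M$. Two elements of the wreath product that are congruent modulo $T$ are conjugate under $T$ if their corresponding cycle products are conjugate under $\tilde A^d$. For an inertia generator $\gamma\in K$, the cycle products of $\tilde\rho(\gamma)$ are values of $(\tilde q_1,\dots,\tilde q_d)$ on inertia elements of $\Pi_x$. So $\tau\tilde\rho(\gamma)$ is conjugate to $\tilde\rho(\gamma)$ under $T\cong N/M$. Our homomorphism therefore comes from a marking with values in $N/M$.

By Proposition~\ref{lift}, this marking lifts to an $N$-valued marking $c_0$ of $K$. Its automorphism $\psi_0$ satisfies $\rho\psi_0=\tau\rho$. Thus $\psi_0$ permutes the groups $Z_{A_j}=R\cap\ker\rho_j$, and hence the $A_j$.

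Take $\tau=(1\ j)$. Proposition~\ref{extend} gives an $N$-valued marking $c$ of $\G$ with $\rho_1\varphi_c=\rho_j$ on $K$. Each $\Gamma_i$ is induced from the $K$-set given by $\rho_i$, and $\varphi_c(K)=K$. So $\varphi_c$ takes $\Gamma_1$ to $\Gamma_j$. It has the other required properties by Proposition~\ref{commute}. The $\Gamma_j$ are distinct by Proposition~\ref{indep}. This proves Theorem~\ref{main}.

The first assertion of Corollary~\ref{cor} follows at once. The dessin $\mathfrak b(\Gamma_j)$ is the product $\Gamma_1\times\Gamma_j$. Its monodromy group has order $|M(\Gamma_1)|$ for $j=1$. For $j\neq1$ the order is at least $|M(\Gamma_1)|\,(n!/2)^\nu$, by Proposition~\ref{indep}. Finally, the group in the last assertion does not depend on $d$. It moves $\Gamma_1$ to at least $d$ dessins, while its subgroup $\GQ$ fixes $\Gamma_1$. So the index is at least $d$ for every $d$. \qed

\section{Directions for Further Research}\label{further}

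The natural remaining question is whether a peripheral automorphism that commutes with \emph{every} Belyi-extending map must be Galois. We expect that it need not be, but we have not proved this. Each Belyi-extending map belongs to family (a) for large $r$, and to family (b) for large $p$. However, our dessins depend on $r$ and $p$, so we cannot pass to a limit.

Section~\ref{auts} makes no assumption on the family, so the difficulty lies in finding atoms with compact normalizers. A map of large degree with bad reduction at $p$ can have large decomposition groups. It can then split the residue extensions that Proposition~\ref{rigid} uses to recognize the valuations $\xi_i(x)$. Treating all maps at once would require a property of a cover that survives pullback along such maps.

\begin{thebibliography}{99}

\bibitem{Belyi} G. V. Belyi, \emph{Another proof of the three points theorem}, Sb. Math. \textbf{193} (2002), 329--332.

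\bibitem{DM} J. D. Dixon and B. Mortimer, \emph{Permutation Groups}, Springer, 1996.

\bibitem{Ell} J. S. Ellenberg, \emph{Galois invariants of dessins d'enfants}, in Arithmetic Fundamental Groups and Noncommutative Algebra, Proc. Sympos. Pure Math. \textbf{70}, Amer. Math. Soc., 2002, 27--42.

\bibitem{EM} G. Ellis and R. Mikhailov, \emph{A colimit of classifying spaces}, Adv. Math. \textbf{223} (2010), 2097--2113.

\bibitem{Esquisse} A. Grothendieck, \emph{Esquisse d'un programme}, in Geometric Galois Actions 1, London Math. Soc. Lecture Note Ser. \textbf{242}, Cambridge Univ. Press, 1997.

\bibitem{HMT} Y. Hoshi, S. Mochizuki and S. Tsujimura, \emph{Combinatorial construction of the absolute Galois group of the field of rational numbers}, J. Math. Sci. Univ. Tokyo \textbf{32} (2025), 1--125.

\bibitem{Isaacs} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

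\bibitem{Jag} R. Jagadeesan, \emph{A new $\Gal(\bar\Q/\Q)$-invariant of dessins d'enfants}, arXiv:1403.7690.

\bibitem{Kuhlmann} F.-V. Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. \textbf{362} (2010), 5697--5727.

\bibitem{Nakamura} H. Nakamura, \emph{Some classical views on the parameters of the Grothendieck--Teichm\"uller group}, in Progress in Galois Theory, Dev. Math. \textbf{12} (2005), 123--133.

\bibitem{PT} F. Pop and A. Topaz, \emph{Line and hyperplane GT-variants}, arXiv:2104.10504.

\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite Groups}, 2nd ed., Springer, 2010.

\bibitem{Schneps} L. Schneps, \emph{Closed open problems on profinite $\widehat{GT}$}, arXiv:2612.42966.

\bibitem{Singh} V. Singh, \emph{Separating Galois orbits of dessins d'enfants}, arXiv:2612.40229.

\bibitem{Turaev} V. Turaev, \emph{On certain enumeration problems in two-dimensional topology}, Math. Res. Lett. \textbf{16} (2009), 515--529.

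\bibitem{Wielandt} H. Wielandt, \emph{Eine Verallgemeinerung der invarianten Untergruppen}, Math. Z. \textbf{45} (1939), 209--244.

\bibitem{Wood} M. M. Wood, \emph{Belyi-extending maps and the Galois action on dessins d'enfants}, Publ. Res. Inst. Math. Sci. \textbf{42} (2006), 721--737.

\end{thebibliography}

\end{document}
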